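\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{domin}{A domination principle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cn}{\mathrm{c}_{n,\gamma}}
\begin{document}

\title[Domination of singular integrals]{Domination of singular integrals \\ and the noncommutative weak type $(1,1)$ inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\addtolength{\parskip}{+1ex}

\section*{Introduction}

Parcet proved in \cite{Par} that Calder\'on-Zygmund operators are of weak type $(1,1)$ on functions with values in a semifinite von Neumann algebra. His argument combines Cuculescu's martingale projections \cite{Cu} with a pseudo-localization theorem. Cadilhac \cite{Ca} shortened it while keeping both tools. The simplest proof known to us is due to Cadilhac, Conde-Alonso and Parcet \cite{CCP}, who eliminated pseudo-localization. It still needs Cuculescu's recursion and its commutation relations, a dilation of the resulting projections, and a splitting of the bad part into diagonal and off-diagonal terms. The latter require a separate estimate of operator Cauchy-Schwarz type.

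This paper gives a proof in which none of these steps appears. The kernel is used only in a statement about scalar functions. The noncommutative argument consists of cutting one positive operator at height $\lambda$ and taking its trace. Each half is an application of the contraction mapping theorem.

\noindent \textbf{1. Terminology.} Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We equip $\A = L_\infty(\R^n) \bar\otimes \M$ with the trace $\varphi(f) = \int \tau(f(x)) \, dx$ and write
$$\varphi\{|f| > \lambda\} = \varphi\big(\chi_{(\lambda,\infty)}(|f|)\big), \qquad \|f\|_{1,\infty} = \sup_{\lambda > 0} \lambda \, \varphi\{|f| > \lambda\}.$$
The symbol $L_p$ alone refers to scalar functions on $\R^n$, and $|x|$ is the $\ell_\infty$ norm of $x \in \R^n$. Both $\cn$ and the constants implicit in $\lesssim$ depend only on $n$ and on the exponent $\gamma$ below.

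\noindent \textbf{2. Main weak type inequality.} Fix $0 < \gamma \le 1$. A Calder\'on-Zygmund operator is a linear map $T$ from test functions to distributions such that $Tf(x) = \int k(x,y) f(y) \, dy$ off the support of $f$, with a kernel satisfying
\begin{itemize}
\item[a)] $|k(x,y)| \le |x-y|^{-n}$ for $x \neq y$,
\item[b)] $\displaystyle |k(x,y) - k(x,y')| + |k(y,x) - k(y',x)| \le \frac{|y-y'|^\gamma}{|x-y|^{n+\gamma}}$ for $|y-y'| \le \frac12 |x-y|$.
\end{itemize}
It acts on operator-valued functions as $T \otimes \mathrm{id}$. The kernel constants and the a priori norm of $T$ are normalized to $1$, which only amounts to multiplying $T$ by a scalar. The following is the main theorem of \cite{Par}.

\begin{TheoA}
Let $T$ be a Calder\'on-Zygmund operator of norm at most $1$ on $L_q$, for some $1 < q < \infty$. Then
$$\|Tf\|_{1,\infty} \le \cn \, \|f\|_1 \qquad \mbox{for all } f \in L_1(\A).$$
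Moreover, for $1 < p < \infty$ and $f \in L_p(\A)$,
$$\|Tf\|_p \le \cn \, \frac{p^2}{p-1} \, \|f\|_p.$$
\end{TheoA}

\noindent \textbf{3. Domination.} Everything we need about the kernel is contained in the next statement.

\begin{domin}
Let $T$ be a Calder\'on-Zygmund operator of norm at most $1$ on $L_2$, and let $\Lambda$ be a finite family of dyadic cubes of side $1$. There are numbers $p_{QR} \ge 0$, indexed by $Q,R \in \Lambda$, with $\sum_Q p_{QR} < 1$ for every $R$, such that the functions
$$\sigma_R = 1_R - \sum_{Q \in \Lambda} p_{QR} 1_Q \qquad \mbox{satisfy} \qquad \int_Q |T\sigma_R| \le A \, p_{QR} \quad \mbox{for } Q \neq R.$$
The constant $A \ge 2$ depends only on $n$ and $\gamma$.
\end{domin}

In other words, there is a substochastic matrix $P = (p_{QR})$ which dominates $T(I-P)$ off the diagonal.

\noindent \textbf{4. Obstacle decomposition.} Given a positive step function $f$ and $\lambda > 0$, we solve
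$$u = (f + Pu - \lambda)_+.$$
Thus each cube keeps its mass up to height $\lambda$ and hands the excess to the other cubes according to $P$. The mass that stays is a good function $0 \le g \le \lambda$, and $f = g + (I-P)u$. Let $e$ be the projection onto the kernel of $u$. Compression by $e$ removes the diagonal of $T(I-P)$, and the rest is dominated by $e (Pu) e \le g$. No further splitting of the bad part is needed.

\noindent \textbf{5. Related work.} For scalar functions, decompositions of this kind go back to Br\'ezis and Strauss \cite{BS}, and the discrete model is the divisible sandpile of Levine and Peres \cite{LP}. The idea of using them in place of the Calder\'on-Zygmund decomposition is taken from the dimension-free bound of Ouyang, Spector and Stockdale for the Riesz transform \cite{OSS}; see \cite{CJLL} for general sub-Markovian generators. Closest to us is the criterion of Ba\~nuelos, Hormozi and Volberg \cite[Theorem 3.4]{BHV}. It yields weak type bounds for $DB^{-1}$ when $-B$ generates a positive contraction semigroup and $D$ is dominated by $-B$ on zero sets. Sections 3 and 4 are a discrete, operator-valued counterpart of that criterion, with $B = I-P$.

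In those works the generator comes with the operator. The points we believe to be new are that a suitable generator can be built from \emph{any} Calder\'on-Zygmund operator, and that the method survives noncommutativity. Our construction of $P$ is in the spirit of Rubio de Francia's iteration \cite{RdF} and of the majorants with $|Hw| \le Cw$ used by Bourgain and Kislyakov, see \cite{Ki}. Lemma \ref{tail} is a form of the classical molecular estimate \cite{CW}. None of these results is used without proof.

We do not aim at minimal kernel regularity. The $L_2$-H\"ormander condition treated in \cite{CCP}, and the H\"ormander condition treated in \cite{HWWX} for convolution kernels, are weaker than b) and are not covered here.

\noindent \textbf{6. Operator-valued kernels.} The second theorem of \cite{Par} follows from Theorem A by averaging over the center of $\M$.

\begin{TheoB}
Let $T$ be an $\M$-bimodule map of norm at most $1$ on $L_q(\A)$, for some $1 < q < \infty$. Assume that it has an $\M$-valued kernel satisfying \emph{a)} and \emph{b)} in the norm of $\M$. Then both inequalities of Theorem \emph{A} hold for $T$.
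\end{TheoB}

\section{Noncommutative integration}

We use the following standard facts, see \cite{FK,PX}. The trace of a product of two positive elements of $L_2(\M)$ is nonnegative. For measurable operators $a,b$ and $s,t \ge 0$,
\begin{equation} \label{subadd}
\varphi\{|a+b| > s+t\} \le \varphi\{|a| > s\} + \varphi\{|b| > t\}.
\end{equation}
If $\pi$ is a projection with $a = \pi a$ or $a = a\pi$, then $\varphi\{|a| > 0\} \le \varphi(\pi)$. The space $L_{1,\infty}(\A)$ is complete, and $\| \cdot \|_{1,\infty}$ and $\| \cdot \|_p$ are lower semicontinuous for convergence in measure. Chebyshev's inequality, duality and complex interpolation hold for $L_p(\A)$ as in the commutative case.

Let $\D$ be the span of the functions $1_Q \otimes a$, where $Q$ is a dyadic cube and $a \in \M_+$ has support of finite trace. It is dense in $L_p(\A)$ for $1 \le p < \infty$, and in $L_1(\A) \cap L_2(\A)$. Each $f \in \D$ takes values in $\pi \M \pi$ for some projection $\pi$ of finite trace.

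\section{A domination principle}

All functions in this section are scalar, and $T$ has norm at most $1$ on $L_2$. By mollification, the kernel formula holds almost everywhere off the support of any bounded, compactly supported function.

\subsection{A tail estimate}

Define
$$\|h\|_* = \sup_{r > 0} \, r^{\frac{n+\gamma}{2}} \Big( \int_{|x| > r} |h|^2 \Big)^{\frac12}.$$
Cauchy-Schwarz gives $\int_{r < |x| \le 2r} |h| \lesssim r^{-\gamma/2} \|h\|_*$. Summing geometric series,
\begin{equation} \label{moments}
\int_{|x| > r} |h| \lesssim r^{-\gamma/2} \|h\|_* \qquad \mbox{and} \qquad \int_{|x| \le r} |x|^\gamma |h| \lesssim r^{\gamma/2} \|h\|_*.
\end{equation}

\begin{lemma} \label{tail}
If $h$ is bounded, compactly supported and $\int h = 0$, then $\|Th\|_* \lesssim \|h\|_*$.
\end{lemma}

\begin{proof}
Assume $\|h\|_* = 1$, fix $r > 0$ and let $B = \{|x| \le r\}$. Put
$$a = \Big( h + \frac{1}{|B|} \int_{\R^n \setminus B} h \Big) 1_B.$$
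Then $\int a = 0$, and \eqref{moments} gives $\|h-a\|_2 \lesssim r^{-(n+\gamma)/2}$ and $\int |y|^\gamma |a(y)| \, dy \lesssim r^{\gamma/2}$. For $|x| > 2r$, condition b) yields
$$|Ta(x)| = \Big| \int_B \big( k(x,y) - k(x,0) \big) a(y) \, dy \Big| \lesssim \frac{r^{\gamma/2}}{|x|^{n+\gamma}}.$$
So both $Ta$ and $T(h-a)$ have norm $\lesssim r^{-(n+\gamma)/2}$ in $L_2(\{|x| > 2r\})$.
\end{proof}

\subsection{Proof of the principle}

Fix $R \in \Lambda$. Since the hypotheses on $T$ are translation invariant, we may move the center of $R$ to the origin. Let $V$ be the real span of the functions $1_Q$ with $Q \in \Lambda \setminus \{R\}$, normed by $\| \cdot \|_*$. For $\rho \in V$ and $h \in L_2$ set
$$\sigma(\rho) = \Big( 1 + \int \rho \Big) 1_R - \rho, \qquad Sh = \sum_{Q \in \Lambda \setminus \{R\}} \Big( \int_Q |h| \Big) 1_Q.$$
A cube $Q \neq R$ which meets $\{|x| > r\}$ is contained in $\{|x| > r/3\}$, so $\|Sh\|_* \lesssim \|h\|_*$ by Cauchy-Schwarz. Also $|Sh - Sh'| \le S(h-h')$.

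If $\rho, \rho' \in V$, then $\sigma(\rho) - \sigma(\rho')$ has mean zero. Moreover $|\int (\rho - \rho')| \lesssim \|\rho - \rho'\|_*$, by \eqref{moments} with $r = \frac12$. Lemma \ref{tail} therefore gives
$$\|ST\sigma(\rho) - ST\sigma(\rho')\|_* \lesssim \|\sigma(\rho) - \sigma(\rho')\|_* \lesssim \|\rho - \rho'\|_*.$$
Hence, for $A = A(n,\gamma) \ge 2$ large enough, $\rho \mapsto A^{-1} ST\sigma(\rho)$ is a strict contraction of $V$. Its fixed point $\rho$ is nonnegative and satisfies $\int_Q |T\sigma(\rho)| = A \int_Q \rho$ for $Q \in \Lambda \setminus \{R\}$. The numbers
$$p_{QR} = \frac{\int_Q \rho}{1 + \int \rho} \qquad (Q \in \Lambda)$$
have sum less than $1$, and $\sigma_R = \sigma(\rho)/(1 + \int \rho)$ satisfies the required estimate. \qed

\section{Obstacle decomposition}

Assume in this section that $\tau$ is finite, so that $L_2(\M) \subset L_1(\M)$. Let $\Lambda$ be a finite family of dyadic cubes of side $1$, with union $\Omega$. A \emph{step function} is a sum $v = \sum_{Q \in \Lambda} 1_Q \otimes v_Q$ with $v_Q \in L_2(\M)$. Functional calculus of step functions is performed cube by cube, with $1_\Omega$ as the unit. Given numbers $p_{QR} \ge 0$ with $\theta = \max_R \sum_Q p_{QR} < 1$, we put $(Pv)_Q = \sum_R p_{QR} v_R$.

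\begin{lemma} \label{obstacle}
Let $f$ be a positive step function and $\lambda > 0$. There are positive step functions $g,u$ and a projection-valued step function $e$ such that
$$f = g + (u - Pu), \qquad eu = 0,$$
and, with $e^\perp = 1_\Omega - e$,
$$\|g\|_2^2 \le \lambda \|f\|_1, \qquad \lambda \varphi(e^\perp) + \varphi(e \, Pu) \le \|f\|_1.$$
\end{lemma}

\begin{proof}
For self-adjoint $a,b \in L_2(\M)$ we have
$$\|a-b\|_2^2 = \|a_+ - b_+\|_2^2 + \|a_- - b_-\|_2^2 + 2\tau(a_+ b_-) + 2\tau(b_+ a_-) \ge \|a_+ - b_+\|_2^2.$$
Thus $v \mapsto (f + Pv - \lambda)_+$ is $\theta$-Lipschitz on self-adjoint step functions, for the complete norm $\sum_Q \|v_Q\|_2$. Let $u \ge 0$ be its fixed point and set
$$h = f + Pu \ge 0, \qquad g = \min(h,\lambda), \qquad e = \chi_{[0,\lambda]}(h).$$
Since $u = (h-\lambda)_+$, we have $eu = 0$ and $g = h - u = f - (u - Pu)$. As $\varphi(Pu) \le \varphi(u)$, it follows that $\varphi(g) \le \|f\|_1$. Now $0 \le g \le \lambda$ gives the first inequality. The second follows by taking the trace in
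\[ g = \lambda e^\perp + ehe \ge \lambda e^\perp + e (Pu) e. \qedhere \]
\end{proof}

\section{Weak type estimates}

\subsection{Reductions}

By the classical scalar theory, $T$ maps $H_1$ to $L_1$ and $L_\infty$ to $\mathrm{BMO}$ with norms at most $\cn$. By interpolation it is bounded on $L_2$ with norm at most $\cn$, see \cite{Jo,St}. Dividing by a constant, we assume that $T$ has norm at most $1$ on $L_2$. The same then holds on the Hilbert space $L_2(\A) = L_2 \otimes_2 L_2(\M)$.

Let $f \in \D$ be positive. Replacing $\M$ by a corner $\pi\M\pi$, we may assume that $\tau$ is finite. After a dilation, $f$ is constant on dyadic cubes of side $1$. Let $\Lambda$ be any finite family of such cubes whose union $\Omega$ contains $\{f \neq 0\}$.

\subsection{The main estimate}

Take $P$ from the domination principle and apply Lemma \ref{obstacle} at height $\lambda$. The bad part is
$$b = u - Pu = \sum_{R \in \Lambda} \sigma_R \otimes u_R.$$
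On a cube $Q \in \Lambda$ we have $e(Tb)e = \sum_R T\sigma_R \otimes e_Q u_R e_Q$. The term $R = Q$ vanishes because $e_Q u_Q = 0$, and all the operators $e_Q u_R e_Q$ are positive. Therefore
$$\|e(Tb)e\|_1 \le \sum_{Q \neq R} \Big( \int_Q |T\sigma_R| \Big) \tau(e_Q u_R) \le A \sum_{Q,R} p_{QR} \, \tau(e_Q u_R) = A \, \varphi(e \, Pu).$$
Now write
$$1_\Omega Tf = 1_\Omega Tg + e(Tb)e + e^\perp Tb + e(Tb)e^\perp$$
and apply \eqref{subadd} at the levels $\lambda, \lambda, 0, 0$. By Chebyshev's inequality and Lemma \ref{obstacle},
$$\lambda \, \varphi\{|1_\Omega Tf| > 2\lambda\} \le \frac{\|g\|_2^2}{\lambda} + A \, \varphi(e \, Pu) + 2\lambda \varphi(e^\perp) \le (1+A) \|f\|_1.$$
Letting $\Omega$ increase to $\R^n$, we obtain $\|Tf\|_{1,\infty} \le 2(1+A)\|f\|_1$.

\subsection{Conclusion}

Every $f \in \D$ can be written as $f_1 - f_2 + i(f_3 - f_4)$ with positive $f_j \in \D$ and $\|f_j\|_1 \le \|f\|_1$. By \eqref{subadd}, the weak type inequality holds on $\D$. By density it holds for the unique continuous extension $T: L_1(\A) \to L_{1,\infty}(\A)$. This extension agrees with the $L_2$ operator on $L_1(\A) \cap L_2(\A)$, since convergence in $L_{1,\infty}(\A)$ or in $L_2(\A)$ implies convergence in measure.

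The strong bounds follow by the usual Marcinkiewicz argument. Splitting $f \in \D$ as $f\chi_{(\lambda,\infty)}(|f|) + f\chi_{[0,\lambda]}(|f|)$ gives
$$\varphi\{|Tf| > 2\lambda\} \lesssim \lambda^{-1} \varphi\big(|f| \chi_{(\lambda,\infty)}(|f|)\big) + \lambda^{-2} \varphi\big(|f|^2 \chi_{[0,\lambda]}(|f|)\big).$$
Integrating against $p\lambda^{p-1} d\lambda$, we get for $1 < p < 2$
$$\|Tf\|_p^p \lesssim \Big( \frac{1}{p-1} + \frac{1}{2-p} \Big) \|f\|_p^p.$$
So the norm of $T$ on $L_p(\A)$ is $\lesssim 1/(p-1)$ for $1 < p \le 3/2$. The adjoint satisfies the same hypotheses, so the norm is $\lesssim p$ for $p \ge 3$. Complex interpolation covers $3/2 \le p \le 3$. This proves Theorem A. \qed

\section{Operator-valued kernels}

We finally prove Theorem B. By density it suffices to consider $f \in \D$. A bimodule map preserves the functions with values in a corner $\pi\M\pi$, and has kernel $\pi k \pi$ on them. So we may again assume that $\tau$ is finite. For $h \in L_q$ and $a \in \M$,
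$$T(h \otimes a) = a \, T(h \otimes \mathbf{1}) = T(h \otimes \mathbf{1}) \, a.$$
Hence $T(h \otimes \mathbf{1})$ takes values in $L_q(\mathcal{Z})$, where $\mathcal{Z}$ is the center of $\M$.

Given a nonzero projection $z \in \mathcal{Z}$, define a scalar operator by
$$T_z h(x) = \frac{\tau\big(T(h \otimes z)(x)\big)}{\tau(z)}.$$
Its kernel $\tau(zk)/\tau(z)$ satisfies a) and b). Since $T(h \otimes z) = zT(h \otimes z)$, H\"older's inequality gives
$$\|T_z h\|_q \le \tau(z)^{-1/q} \|T(h \otimes z)\|_q \le \|h\|_q.$$
Thus Theorem A applies to $T_z$. For a finite partition $\Pi$ of $\mathbf{1}$ into such projections, put $T_\Pi f = \sum_{z \in \Pi} T_z(zf)$. Distribution functions add over the central summands $z\M$, so $T_\Pi$ satisfies both inequalities of Theorem A with the same constants.

Let $\mathsf{E}_\Pi c = \sum_{z \in \Pi} z \, \tau(zc)/\tau(z)$. Then
$$T_\Pi(h \otimes a) = \mathsf{E}_\Pi\big(T(h \otimes \mathbf{1})\big) \, a.$$
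The maps $\mathsf{E}_\Pi$ are contractions on $L_q(\R^n; L_q(\mathcal{Z}))$. Any finite sum of functions $h \otimes z$ is fixed by $\mathsf{E}_\Pi$ once $\Pi$ is fine enough, and these sums are dense. Consequently $T_\Pi f \to Tf$ in $L_q(\A)$, and so in measure, as $\Pi$ is refined. Both inequalities pass to the limit by lower semicontinuity. \qed

\end{document}
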